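\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fav}[1]{\operatorname{top}(#1)}
\newcommand{\cost}[1]{\operatorname{cost}(#1)}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareRobustCommand{\rulename}[1]{\textnormal{\textsc{#1}}}
\DeclareRobustCommand{\batchpv}{\rulename{BatchPluralityVeto}}
\DeclareRobustCommand{\quantile}{\rulename{QuantileScoring}}
\DeclareRobustCommand{\treepv}{\rulename{TreePluralityVeto}}
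\DeclareRobustCommand{\pv}{\rulename{PluralityVeto}}

\title{Batch Plurality Veto: Near-Optimal Metric Distortion\\ and the Tradeoff Between Rounds and Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study deterministic protocols that elect one of $m$ candidates from the rankings of $n$ voters, where the rankings come from a hidden metric.
Let $s=\min\{n,m\}$.
Chen, Cheng, and Wang recently obtained metric distortion $2r-1$ with $r$ rounds and $O(n\log m+ns^{1/(r-1)}\log s)$ bits.

We show that the distortion need not grow with $r$.
Let $q=\min\{m^{1/r},n^{1/(r-1)}\}$, which is at most $s^{1/(r-1)}$.
For every $r\ge2$, we obtain distortion $14/3$ with $r$ rounds and $O(n\log m+nq\log s)$ bits.
For every fixed $\eps>0$, we obtain distortion $3+\eps$ with the same asymptotic communication and $O(\eps^{-2})$ additional rounds; no deterministic rule has distortion below $3$.
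We also prove that every deterministic $r$-round protocol with constant distortion needs $nq$ bits, up to polylogarithmic factors.
\end{abstract}

\section{Introduction}

If a voting protocol saves communication by using more rounds, must it elect worse candidates?
We measure the quality of a protocol by its \emph{metric distortion}~\cite{ABEPS18}.
The $n$ voters rank the $m$ candidates by distance in a metric that the protocol never sees, and the distortion is the largest factor by which the winner's total distance to the voters can exceed that of the best candidate.

The best distortion of a deterministic rule is $3$.
The lower bound is due to Anshelevich et al.~\cite{ABEPS18} and the upper bound to Gkatzelis et al.~\cite{GHS20}.
The rule \pv{} of Kizilkaya and Kempe~\cite{KK22} attains it with only $O(n\log m)$ bits when the voters speak one after another.
Kempe~\cite{Kempe20} showed that short messages force large distortion when the voters speak simultaneously, and proposed the study of multi-round protocols.

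Chen, Cheng, and Wang~\cite{CCW26} gave a general tradeoff.
With $s=\min\{n,m\}$, their protocol \treepv{} takes $r$ rounds, sends $O(n\log m+ns^{1/(r-1)}\log s)$ bits, and has distortion at most $2r-1$.
This guarantee weakens as the protocol becomes cheaper, and it is $\Theta(\log s)$ by the time the communication reaches $O(n\log m)$.
Their lower bound of $\Omega(n/\alpha)$ bits for distortion $\alpha$ does not depend on $r$ or $m$.
These results leave the following question open:

\begin{quote}
\em
Can the distortion stay close to $3$ while interaction reduces the communication, and how large a reduction do $r$ rounds allow?
\end{quote}

We answer both parts.
Throughout, $n,m\ge2$, and for an integer $r\ge2$ we write
\[
s=\min\{n,m\},\qquad q=\min\bigl\{m^{1/r},\,n^{1/(r-1)}\bigr\}\le s^{1/(r-1)}.
\]

\begin{theorem}
\label{thm:main}
For every integer $r\ge2$ and every $\eps\in(0,1]$, there are deterministic voting protocols with the following guarantees.
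\begin{enumerate}[label=\textup{(\alph*)}]
\item Distortion at most $14/3$, at most $r$ rounds, and $O(n\log m+nq\log s)$ bits.
\item Distortion at most $3+\eps$, at most $r+O(\eps^{-2})$ rounds, and $O\bigl(n\log m+nq\log s\,\log^2(2/\eps)\bigr)$ bits.
\item For $r=2$: distortion at most $3+\eps$, two rounds, and $O(n\log m+\eps^{-1}nq\log s)$ bits.
\end{enumerate}
All hidden constants are absolute.
\end{theorem}

Part (a) improves the distortion bound of~\cite{CCW26} for every $r\ge3$, with no increase in rounds or asymptotic communication.
When $m\le n$, it also lowers the exponent of $m$ from $1/(r-1)$ to $1/r$.
For fixed $\eps$, part (b) gives distortion $3+\eps$ with $O(\log s)$ rounds and $O(n\log m)$ bits.
Moreover, once $r$ exceeds both $\sqrt{\log s}$ and a constant depending on $\eps$, subtracting the extra rounds from $r$ changes $s^{1/(r-1)}$ by only a constant factor.
In that range, $2r-1$ can therefore be replaced by $3+\eps$ within the round and bit budgets of~\cite{CCW26}.

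The quantity $q$ is the right one, as we prove in Appendix~\ref{apx:lower-bound}.

\begin{theorem}
\label{thm:lower}
Let $r\ge2$ and $\alpha\ge3$.
In the worst case, every deterministic voting protocol with at most $r$ rounds and distortion at most $\alpha$ sends
\[
\Omega\!\left(\frac{nq}{\alpha r\,(\alpha\log s)^{1/(r-1)}}\right)\text{ bits.}
\]
\end{theorem}

Thus, for each constant $\alpha\ge14/3$ and all $n,m,r\ge 2$, the optimal communication is $nq$ up to factors polylogarithmic in $m$.
(If $r>1+\log_2s$, then $q\le2$ and the $\Omega(n)$ bound of~\cite{CCW26} suffices.)
For each constant $\alpha>3$, the bounds match in the same sense up to an additive constant in the number of rounds.
For example, when $m=n$, any fixed distortion above $3$ is achievable with $n\operatorname{polylog}n$ bits in $O(\log n/\log\log n)$ rounds, and this order of rounds is necessary.
We do not determine the tradeoff for distortion exactly $3$, nor whether the extra rounds in part (b) are needed.

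Our protocols begin by placing one token per voter on a set of $O(q^{r-1})$ candidates, for fixed accuracy.
Each voter then has a private penalty for each token, and a search of about $r-1$ rounds finds a token whose total penalty is not much above the average.
The loss in this search does not grow with its depth.
In contrast, the bound for \treepv{} pays for a triangle inequality at each level of its tree.

For part (a), the penalty is a fixed function of the token's position in the voter's ranking.
For part (b), the voters first remove most tokens in $O(\eps^{-2})$ batches of simultaneous vetoes.
We let each voter veto any token near the bottom of their ranking, and show that this freedom lets a whole batch avoid collisions with one short message per voter.
The search then finds a surviving token that almost every voter likes at least as much as the one they vetoed.

\subsection{Related Work}

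\paragraph{Deterministic metric distortion.}
The proof of part (b) uses an approximate form of the matching certificate of~\cite{GHS20,KK22}.
That certificate characterizes a generalized veto core~\cite{KK23}, and an approximate proportional veto core is studied in a query model by Chooi et al.~\cite{CGPSZ26}.
Frank and Peters~\cite{FP26} let each voter approve a prefix that carries a fixed share of the plurality votes, and obtain distortion $2+\sqrt5$ in two rounds with $O(nm)$ bits.
Part (a) borrows their idea of measuring positions by plurality mass and averaging over the plurality distribution.
Their analysis uses that the winner has the largest score, whereas our search only guarantees a nearly average score, so we need a different scoring function.
Part (c) improves both their distortion and their asymptotic communication, although it does not use approval ballots.

\paragraph{Randomized metric distortion.}
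We integrate over distance thresholds in the manner of Charikar and Ramakrishnan~\cite{CR22} and Charikar et al.~\cite{CRWW24}.
Theorem~\ref{thm:lower} cannot extend to expected distortion, since asking a single random voter for their favorite already achieves $3$~\cite{AP17}.

\paragraph{Communication and rounds.}
The closest work is~\cite{CCW26}, whose model we adopt.
Other restrictions on elicitation include truncated rankings and pairwise queries~\cite{AFP22,EHM24}.
Our lower bound builds on Kempe's one-round argument~\cite{Kempe20}, which fixes candidates at the bottom of all rankings until the set of possible messages stops shrinking quickly.
We extend this idea to voter-dependent messages and to many rounds, using blocks of decreasing length as in round elimination~\cite{MNSW98}.

\paragraph{Distributed computation and representation.}
Our search combines two standard tools: averaging samplers~\cite{Zuckerman97}, and the distributed method of conditional expectations (e.g.,~\cite{CPS17}).
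A batch of vetoes is a dense instance of the simultaneous matching problem of Dobzinski et al.~\cite{DNO14}.
Our solution is in the spirit of the low-conflict sublists used in distributed coloring~\cite{FHK16,MT20}.
The guarantee of our first round is a variant of approximate committee stability~\cite{JMW20}.

\section{Preliminaries}
\label{sec:prelim}

The voters form a set $V$ and the candidates a set $C$, both publicly numbered.
Voter $v$ privately holds a strict ranking $\succ_v$ of $C$, with weak version $\succeq_v$ and first choice $\fav{v}$.

\paragraph{Metric distortion.}
A metric $d$ on $V\cup C$ is \emph{consistent} with the rankings if $d(v,a)\le d(v,b)$ whenever $a\succeq_vb$.
Several voters or candidates may share a location.
Write $\cost{c}=\sum_{v\in V}d(v,c)$.
A protocol has distortion at most $\alpha$ if its winner $w$ satisfies $\cost{w}\le\alpha\cost{o}$ for all rankings, all consistent metrics, and all $o\in C$.

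\paragraph{Communication model.}
We use the blackboard model of~\cite{CCW26}.
In a round, all voters post binary strings, possibly empty, at the same time.
A voter's string is determined by their identity, their ranking, and the earlier rounds, and the transcript records who posted it.
The winner is a function of the final transcript.
We count rounds and the total length of the strings, both in the worst case, and do not charge for computation.

\paragraph{Tokens and Plurality Veto.}
A \emph{placement} is a map $\pi:V\to C$.
We view it as $n$ tokens, with the token of voter $v$ on candidate $\pi(v)$.
For a nonempty set $T$ of tokens, $\mu_T$ is the distribution of the candidate holding a uniformly random token of $T$.
We write $\mu$ when $T$ consists of all $n$ tokens.

In the \emph{veto process} for a placement, the voters take turns, and each voter $v$ removes a token from the candidate $c_v$ that they like least among those still holding one.
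The holder $w$ of the last token wins.
Since $w$ holds a token at every turn, $w\succeq_vc_v$ for all $v$.
\pv{}~\cite{KK22} is this process for $\pi(v)=\fav{v}$.
We will use a wider class of placements.

\begin{definition}
A placement $\pi$ is \emph{$\eta$-faithful} if, for every $o\in C$, at most $\eta n$ voters $v$ have $o\succ_v\pi(v)$.
\end{definition}

\section{The \quantile{} and \batchpv{} Protocols}
\label{sec:protocol}

The protocols are built from three deterministic subroutines.
We state their guarantees here and implement them in Section~\ref{subsec:communication}.
In these statements, $\eta\in(0,1/2]$.

\begin{lemma}[Placing tokens]
\label{lem:place}
In one round with $O(n\log m+nq\log s)$ bits, the voters can determine an $\eta$-faithful placement $\pi$ with $|\pi(V)|\le\min\{s,\,6q^{r-1}/\eta\}$.
\end{lemma}

\begin{lemma}[Searching]
\label{lem:search}
Let $\nu$ be a public distribution on $C$ with support of size $N$, and let each voter $v$ hold a private function $f_v:C\to[0,1]$.
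For an integer $H\ge1$, let $Q=\lceil2(N/\eta)^{1/H}\rceil$.
The voters can find a candidate $w$ with
\[
\frac1n\sum_{v\in V}f_v(w)\le\frac1n\sum_{v\in V}\E_{c\sim\nu}[f_v(c)]+3\eta
\]
using either
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H$ rounds and $O(\eta^{-4}HQ)$ bits per voter, or
\item $H+O(\log(1/\eta))$ rounds and $O\bigl(HQ+H\log(1/\eta)+\log^2(1/\eta)\bigr)$ bits per voter.
\end{enumerate}
\end{lemma}

\begin{lemma}[Vetoing simultaneously]
\label{lem:veto}
Let $T$ be a public set of tokens that occupies $N$ candidates.
Suppose that each voter $v$ in a public batch of $k$ voters has a private set $S_v\subseteq C$ that holds at least $2k$ tokens of $T$.
In one round with $O(\log(2N)\log(|T|/k))$ bits per member of the batch, the members can be assigned distinct tokens of $T$ so that the token assigned to $v$ lies on a candidate in $S_v$.
\end{lemma}

Algorithm~\ref{alg:quantile} gives part (a) of Theorem~\ref{thm:main}.
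It scores a candidate $c$ through its \emph{quantile}
\[
\rho_v(c)=\mu(\{a\in C:c\succeq_va\}),
\]
the fraction of tokens that voter $v$ ranks no higher than $c$.
Set $\kappa=11/6$ and $\theta=6/17$, so that $(1+\kappa)\theta=1$.
The scoring function is the nondecreasing map $u:\mathbb{R}\to[0,1]$ given by
\[
u(x)=
\begin{cases}
0 & \text{if }x\le\theta,\\
1-\theta/x & \text{if }\theta<x\le1/\kappa,\\
1/2 & \text{if }1/\kappa<x\le2\theta,\\
\theta/(2-\kappa x) & \text{if }2\theta<x\le(2-\theta)/\kappa,\\
1 & \text{if }x>(2-\theta)/\kappa.
\end{cases}
\]

\begin{algorithm}[ht]
\caption{\quantile}
\label{alg:quantile}
\KwIn{Voters $V$, candidates $C$, and an integer $r\ge2$}
\KwOut{A candidate $w$}
$\eta\gets1/4000$ and $H\gets r-1$\;
Find an $\eta$-faithful placement by Lemma~\ref{lem:place}\;
Each voter $v$ privately sets $f_v(c)\gets1-u(\rho_v(c)-\eta)$ for all $c\in C$\;
\Return the candidate found by Lemma~\ref{lem:search}(i) with $\nu=\mu$\;
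\end{algorithm}

Algorithm~\ref{alg:batch} gives part (b).
Throughout its loop, the number of voters who have not vetoed equals $|T|$, and $|T|\ge2\eta n\ge2k$ at the start of each iteration.
Hence the batches and the sets $S_v$ exist.

\begin{algorithm}[ht]
\caption{\batchpv}
\label{alg:batch}
\KwIn{Voters $V$, candidates $C$, an integer $r\ge2$, and $\eps\in(0,1]$}
\KwOut{A candidate $w$}
$\eta\gets\eps/64$, $k\gets\lfloor\eta^2n\rfloor$, and $H\gets r-1+\lceil\log_2(1/\eta)\rceil$\;
\lIf{$k=0$}{run \pv{} sequentially and \Return its winner}
Find an $\eta$-faithful placement by Lemma~\ref{lem:place}, and let $T$ be its set of tokens\;
\While{$|T|\ge2\eta n$}{
    Let the batch be the first $k$ voters who have not vetoed\;
    Each member $v$ privately finds the shortest suffix $S_v$ of $\succ_v$ that holds at least $2k$ tokens of $T$\;
    Assign distinct tokens to the members by Lemma~\ref{lem:veto}, and let $c_v\in S_v$ be the holder of the token assigned to $v$\;
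    Remove these $k$ tokens from $T$\;
}
Each voter $v$ privately sets $f_v(c)\gets1$ if $v$ has vetoed and $c_v\succ_vc$, and $f_v(c)\gets0$ otherwise\;
\Return the candidate found by Lemma~\ref{lem:search}(ii) with $\nu=\mu_T$\;
\end{algorithm}

\begin{remark}[Two rounds]
\label{rem:two-rounds}
Part (c) needs only the first subroutine.
Apply Lemma~\ref{lem:place} with $r=2$ and $\eta=\eps/8$, and ask each voter to rank $\pi(V)$ in the second round.
The veto process for $\pi$ can then be simulated from the transcript, and we elect its winner.
\end{remark}

\begin{remark}[Computation]
Lemmas~\ref{lem:search} and~\ref{lem:veto} use tables whose existence we prove by the probabilistic method.
The required properties involve only public data, so all voters can take the lexicographically first valid table.
The protocols are therefore deterministic.
We make no claim of computational efficiency, and we have not optimized the hidden constants, which are large.
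\end{remark}

\section{Analysis of the Protocols}
\label{sec:analysis}

Section~\ref{subsec:distortion} derives the distortion bounds (Lemmas~\ref{lem:distortion-batch} and~\ref{lem:distortion-quantile}) from the guarantees of the subroutines.
Section~\ref{subsec:communication} proves those guarantees and counts the rounds and bits (Lemma~\ref{lem:communication}).
Together, these give Theorem~\ref{thm:main}.

\subsection{Metric Distortion}
\label{subsec:distortion}

Fix a consistent metric $d$, an $\eta$-faithful placement $\pi$, and candidates $w$ and $o$.
Let $\Delta=d(w,o)$.
For $\tau\ge0$, call a voter $v$ \emph{$\tau$-hurt} if $d(v,w)-d(v,o)>\tau$, and define
\[
F(\tau)=\frac{|\{v:v\text{ is $\tau$-hurt}\}|}{n},\qquad
P(\tau)=\frac{|\{v:2d(v,o)\ge\tau\}|}{n},\qquad
X_\tau=\{c\in C:d(c,o)>\tau\}.
\]
We use three facts.
First, no voter is $\Delta$-hurt, so
\begin{equation}
\label{eq:integrals}
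\cost{w}-\cost{o}\le n\int_0^\Delta F(\tau)\,d\tau,
\qquad\text{while}\qquad
n\int_0^\Delta P(\tau)\,d\tau\le2\cost{o}.
\end{equation}
Second, $\pi(v)\succeq_vo$ implies $d(\pi(v),o)\le d(v,\pi(v))+d(v,o)\le2d(v,o)$.
Faithfulness then gives
\begin{equation}
\label{eq:far-tokens}
\mu(X_\tau)\le P(\tau)+\eta.
\end{equation}
Third, $w\succeq_vc$ implies $d(c,o)\ge d(v,c)-d(v,o)\ge d(v,w)-d(v,o)$.
Therefore,
\begin{equation}
\label{eq:hurt}
\text{if $v$ is $\tau$-hurt and $w\succeq_vc$, then $c\in X_\tau$.}
\end{equation}

\begin{lemma}
\label{lem:matching}
Suppose that all but at most $\gamma n$ voters $v$ are assigned distinct tokens, held by candidates $c_v$ with $w\succeq_vc_v$.
If $\delta:=\gamma+\eta\le1/2$, then $\cost{w}\le(3+8\delta)\cost{o}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:hurt}, all but at most $\gamma n$ of the $\tau$-hurt voters are assigned distinct tokens on $X_\tau$.
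Hence $F(\tau)\le\mu(X_\tau)+\gamma\le P(\tau)+\delta$ by~\eqref{eq:far-tokens}.
Summing $\Delta\le d(v,w)+d(v,o)$ over the voters gives $n\Delta\le\cost{w}+\cost{o}$.
Thus~\eqref{eq:integrals} yields
\[
\cost{w}\le3\cost{o}+\delta\bigl(\cost{w}+\cost{o}\bigr).
\]
The claim follows because $\frac{3+\delta}{1-\delta}=3+\frac{4\delta}{1-\delta}\le3+8\delta$.
\end{proof}

\begin{lemma}
\label{lem:distortion-batch}
\batchpv{} (Algorithm~\ref{alg:batch}) and the protocol of Remark~\ref{rem:two-rounds} have distortion at most $3+\eps$.
\end{lemma}

\begin{proof}
The winner of a veto process satisfies the hypothesis of Lemma~\ref{lem:matching} with $\gamma=0$.
This settles the protocol of Remark~\ref{rem:two-rounds} and the case $k=0$ of Algorithm~\ref{alg:batch}.

Suppose that $k\ge1$, and let $T$ be the set of tokens after the loop.
Since $k\le\eta n$, we have $\eta n\le|T|<2\eta n$.
In particular, fewer than $2\eta n$ voters have not vetoed.

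Consider a voter $v$ who has vetoed.
The candidates that $v$ ranks strictly below $c_v$ form a suffix shorter than $S_v$.
They held fewer than $2k$ tokens when $S_v$ was chosen, and tokens are never added.
Therefore,
\[
\E_{c\sim\mu_T}[f_v(c)]\le\frac{2k}{\eta n}\le2\eta.
\]
For the other voters $f_v=0$.
By Lemma~\ref{lem:search}, the winner $w$ has $f_v(w)=1$ for at most $5\eta n$ voters.
So all but at most $7\eta n$ voters have vetoed and satisfy $w\succeq_vc_v$, and their tokens are distinct.
Lemma~\ref{lem:matching} with $\delta=8\eta$ bounds the distortion by $3+64\eta=3+\eps$.
\end{proof}

For Algorithm~\ref{alg:quantile}, we need two elementary properties of $u$, which are verified in Appendix~\ref{apx:scoring}.

\begin{lemma}
\label{lem:scoring}
We have $\int_0^1u(x)\,dx>\theta+1/1000$.
Moreover, suppose that $0\le p'\le p$ and $0\le z\le z'$ satisfy $z\le p'$, $z'\le p$, and $z+z'\le2-\kappa(p+p')$.
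Then
\[
(1-z')\,u(p')+(z'-z)\,u(p)+z\le\theta.
\]
\end{lemma}

\begin{lemma}
\label{lem:distortion-quantile}
\quantile{} (Algorithm~\ref{alg:quantile}) has distortion at most $14/3$.
\end{lemma}

\begin{proof}
Fix a voter $v$ and list the candidates from worst to best for $v$.
Their masses under $\mu$ cut $[0,1]$ into consecutive intervals, and $\rho_v(c)$ is the right endpoint of the interval of $c$.
Because $u$ is nondecreasing with values in $[0,1]$,
\[
\E_{c\sim\mu}\bigl[u(\rho_v(c)-\eta)\bigr]\ge\int_0^1u(x-\eta)\,dx\ge\int_0^1u(x)\,dx-\eta.
\]
By Lemmas~\ref{lem:search} and~\ref{lem:scoring}, the winner $w$ satisfies
\begin{equation}
\label{eq:score}
\frac1n\sum_{v\in V}u(\rho_v(w)-\eta)\ge\int_0^1u(x)\,dx-4\eta>\theta.
\end{equation}

We now treat the thresholds in pairs.
Fix $\tau\in[0,\Delta/2]$, let $\tau'=\Delta-\tau$, and put
\[
p=P(\tau),\qquad p'=P(\tau'),\qquad z=1-F(\tau),\qquad z'=1-F(\tau').
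\]
Since $\tau\le\tau'$, we have $p'\le p$ and $z\le z'$.
A voter $v$ who is not $\tau$-hurt satisfies $\Delta\le d(v,w)+d(v,o)\le2d(v,o)+\tau$, that is, $2d(v,o)\ge\tau'$.
Hence $z\le p'$.
Exchanging $\tau$ and $\tau'$ gives $z'\le p$.

By~\eqref{eq:far-tokens} and~\eqref{eq:hurt}, a $\tau$-hurt voter has $\rho_v(w)-\eta\le p$, and a $\tau'$-hurt voter has $\rho_v(w)-\eta\le p'$.
A fraction $1-z'$ of the voters are $\tau'$-hurt, and a further fraction $z'-z$ are $\tau$-hurt.
The left side of~\eqref{eq:score} is thus at most $(1-z')u(p')+(z'-z)u(p)+z$.
This expression must exceed $\theta$, so the last hypothesis of Lemma~\ref{lem:scoring} fails.
In other words,
\[
F(\tau)+F(\Delta-\tau)<\kappa\bigl(P(\tau)+P(\Delta-\tau)\bigr).
\]
Integrating over $\tau\in[0,\Delta/2]$ gives $\int_0^\Delta F\le\kappa\int_0^\Delta P$.
By~\eqref{eq:integrals}, $\cost{w}\le(1+2\kappa)\cost{o}=\frac{14}{3}\cost{o}$.
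\end{proof}

\subsection{Round and Communication Complexity}
\label{subsec:communication}

\begin{proof}[Proof of Lemma~\ref{lem:place}]
Every placement has $|\pi(V)|\le s$.
If $q=n^{1/(r-1)}$, each voter announces $\pi(v)=\fav{v}$.
This placement is $0$-faithful and occupies at most $n=q^{r-1}$ candidates.

Otherwise, $m=q^r\le n^{r/(r-1)}\le n^2$, so $\log m\le2\log s$.
Each voter announces the ordered list of their top $b=\lceil q\rceil$ candidates, for a total of $O(nq\log s)$ bits.
Let $K_1$ be the set of candidates that appear on more than $\eta n/2$ lists.
Then $|K_1|\le2b/\eta\le4q^{r-1}/\eta$.

A sample of $\lceil(m/b)\ln(2/\eta)\rceil$ independent uniform candidates misses a given list with probability at most $\eta/2$.
Hence some set $K_2$ of at most that size misses at most $\eta n/2$ lists.
We take the lexicographically first such set, and note that $|K_2|\le q^{r-1}(\ln(2/\eta)+1)\le2q^{r-1}/\eta$.

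Let $K=K_1\cup K_2$.
If the list of $v$ meets $K$, let $\pi(v)$ be its first member in $K$.
Otherwise, let $\pi(v)$ be the lowest-numbered member of $K$.
Fix $o\in C$.
If the list of $v$ meets $K$ and $o\succ_v\pi(v)$, then $o$ is on that list and $o\notin K_1$.
There are at most $\eta n/2$ such voters, and at most $\eta n/2$ voters whose lists miss $K$.
So $\pi$ is $\eta$-faithful.
\end{proof}

The search runs over tuples of candidates.
Each voter is poorly represented by so few tuples that we can afford to lose a factor of $2$ per round, which keeps the messages short.

\begin{proof}[Proof of Lemma~\ref{lem:search}]
Let $\ell$ be the least power of $2$ with $\ell\ge\eta^{-3}$.
Put $D=H\ell$ and $M=Q^H$, so that $N\le M\le3^HN/\eta$.

\emph{The table.}
We claim that there is a table of $M$ tuples, each with $D$ entries from the support of $\nu$, with the following property: for every $f:C\to[0,1]$, fewer than $N$ tuples have an average $f$-value above $\E_\nu[f]+\eta$.

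Draw all entries independently from $\nu$.
Fix a subset $X$ of the support and a set of $N$ tuples.
By Hoeffding's inequality, the fraction of their $ND$ entries that lie in $X$ exceeds $\nu(X)+\eta$ with probability at most $e^{-2\eta^2ND}\le e^{-2NH/\eta}$.
The number of choices is at most
\[
2^N\binom MN\le(2eM/N)^N\le(6e/\eta)^{NH}<e^{2NH/\eta},
\]
where the last step uses $\eta\le1/2$.
So there is a table for which none of these events occurs.
Given $f$, let $X$ range over the level sets $\{f>t\}$ and integrate over $t\in[0,1]$.
This shows that the average of $f$ over any $N$ tuples is at most $\E_\nu[f]+\eta$, which proves the claim.

\emph{Choosing a tuple.}
Index the table by $\{1,\dots,Q\}^H$.
Let $B_v$ be the set of indices whose tuples have an average $f_v$-value above $\E_\nu[f_v]+\eta$, so $|B_v|<N$.
We fix one digit of an index per round.
For each voter we maintain a public number $\beta_v$, initially $N$, that is at least the number of indices in $B_v$ that extend the digits fixed so far.

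In a round, let $x_{v,j}$ count those indices whose next digit is $j$, so $\sum_jx_{v,j}\le\beta_v$.
Voter $v$ announces $a_{v,j}=\lceil Qx_{v,j}/\beta_v\rceil$ for $j=1,\dots,Q$, with $a_{v,j}=0$ if $\beta_v=0$.
These integers sum to at most $2Q$, so they take at most $3Q$ bits in unary.
We choose the first digit $j$ that minimizes $\sum_va_{v,j}\beta_v$, and replace each $\beta_v$ by $a_{v,j}\beta_v/Q\ge x_{v,j}$.
By averaging over $j$, the new value of $\sum_v\beta_v$ is at most $2/Q$ times the old one.
After $H$ rounds,
\[
\sum_{v\in V}\beta_v\le nN(2/Q)^H\le\eta n.
\]
The chosen index therefore lies in $B_v$ for at most $\eta n$ voters.

\emph{Choosing an entry.}
Let $\hat f_v$ be $f_v$ rounded down to a multiple of $\eta$, and let $\hat f=\frac1n\sum_v\hat f_v$.
Since $f_v\le1$, the average of $\hat f$ over the chosen tuple is at most $\frac1n\sum_v\E_\nu[f_v]+2\eta$.
Rounding loses at most $\eta$, so it suffices to find an entry $w$ at which $\hat f$ is at most this average.

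For (i), note that only $Q$ tuples are still possible at the start of round $H$.
In that round, each voter also announces $\hat f_v$ on all their entries, which takes $O(QD\log(1/\eta))=O(\eta^{-4}HQ)$ bits.
We output an entry of the chosen tuple that minimizes $\hat f$.

For (ii), cut the chosen tuple into $H$ blocks of length $\ell$.
In one more round, each voter announces the sum of $\hat f_v$ on every block, and we keep a block on which $\hat f$ has the least average.
We then halve this block in the same way for $\log_2\ell$ rounds.
Each announced sum takes $O(\log(\ell/\eta))=O(\log(1/\eta))$ bits, which gives the stated bounds.
\end{proof}

For a batch of vetoes, each voter selects a tuple from a personal table.
The table must be large enough to have a tuple inside every possible $S_v$, yet small enough that it rarely has one inside a set with few tokens.

\begin{proof}[Proof of Lemma~\ref{lem:veto}]
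Discard the candidates that hold no token of $T$.
Let
\[
\xi=2k/|T|\le1,\qquad D=\lceil\log_2(64N^2)\rceil,\qquad M=\lceil2N\xi^{-D}\rceil\le3N\xi^{-D}.
\]
A \emph{table} is a list of $M$ tuples of $D$ candidates each.
It is \emph{covering} if every set of candidates that holds at least $2k$ tokens contains all entries of some tuple.
If the entries are drawn independently from $\mu_T$, the table fails to be covering with probability at most $2^N(1-\xi^D)^M\le2^Ne^{-2N}\le1/2$.

Give each of the $k$ voters an independent random table, conditioned on being covering.
The conditioning at most doubles the probability of any event about one table.
So if a set $X$ holds exactly $j$ tokens, a given voter has a tuple inside $X$ with probability at most
\[
2M(j/|T|)^D\le6N\bigl(j/(2k)\bigr)^D.
\]
Call $X$ \emph{crowded} if it holds $j$ tokens, where $1\le j\le k$, and at least $j$ voters have a tuple inside it.
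A set holding $j$ tokens is nonempty and has at most $j$ members, so there are at most $N^j$ such sets.
Using $\binom kj\le(ek/j)^j$, the probability that some set is crowded is at most
\[
\sum_{j=1}^kN^j\binom kj\left(6N\Bigl(\frac j{2k}\Bigr)^D\right)^j
\le\sum_{j=1}^k\left(\frac{6eN^2}{2^D}\Bigl(\frac jk\Bigr)^{D-1}\right)^j
\le\sum_{j\ge1}\Bigl(\frac{6e}{64}\Bigr)^j<1.
\]
Fix public covering tables for which no set is crowded.

Each voter $v$ announces the index of the first tuple of their table that lies inside $S_v$.
This takes $\lceil\log_2M\rceil=O(\log(2N)\log(|T|/k))$ bits.
Join $v$ to every token held by a candidate in that tuple.
If some set $U$ of voters had only $j<|U|$ neighboring tokens, the candidates in their tuples would form a crowded set.
By Hall's theorem, this public graph has a matching that covers the batch, and we use the lexicographically first one.
\end{proof}

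It remains to add up the costs.
If $r>r_0:=1+\lceil\log_2s\rceil$, we run the algorithms with $r_0$ in place of $r$.
Both parameters give $1\le q\le2$, so this preserves the claimed bounds.
We may thus assume that $r=O(\log s)$.

\begin{lemma}
\label{lem:communication}
Algorithm~\ref{alg:quantile}, Algorithm~\ref{alg:batch}, and the protocol of Remark~\ref{rem:two-rounds} meet the round and communication bounds in parts (a), (b), and (c) of Theorem~\ref{thm:main}, respectively.
\end{lemma}

\begin{proof}
The placement takes one round and $O(n\log m+nq\log s)$ bits.
From then on, the tokens occupy $N\le\min\{s,6q^{r-1}/\eta\}$ candidates, so a search has $Q\le\lceil2(6q^{r-1}/\eta^2)^{1/H}\rceil$.

In Algorithm~\ref{alg:quantile}, $\eta$ is an absolute constant and $H=r-1$, so $Q=O(q)$.
The search takes $r-1$ rounds and $O(nrq)=O(nq\log s)$ bits.

In Algorithm~\ref{alg:batch}, if $k=0$ then $n<\eta^{-2}$, and \pv{} takes $O(\eps^{-2})$ rounds and $O(n\log m)$ bits.
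Otherwise $k\ge\eta^2n/2$, so the loop takes at most $2\eta^{-2}$ rounds.
Each voter belongs to at most one batch and sends $O(\log s\log(1/\eta))$ bits there.
Since $H\ge r-1$ and $H\ge\log_2(1/\eta)$, we again have $Q=O(q)$.
Also $H=O(\log s+\log(1/\eta))$.
The search thus takes $r+O(\log(1/\eta))$ rounds and $O(nq\log s\log^2(1/\eta))$ bits.

In the protocol of Remark~\ref{rem:two-rounds}, the second round takes $O(nN\log N)=O(\eps^{-1}nq\log s)$ bits.
\end{proof}

\appendix

\section{A Lower Bound for Protocols with Few Rounds}
\label{apx:lower-bound}

To prove Theorem~\ref{thm:lower}, we construct a transcript in which any candidate could belong to a set that almost all voters rank last.
Whichever candidate is elected can then be placed far from those voters.

Fix a protocol that sends at most $B$ bits on every input and has exactly $r$ rounds, adding silent rounds if necessary.
Let $\Pi$ be a transcript of some initial rounds that occurs on at least one input.
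Let $R_v(\Pi)$ be the nonempty set of rankings under which $v$ sends, in each of those rounds, the message recorded in $\Pi$ in response to the earlier rounds of $\Pi$.
By induction on the rounds, any choice of one ranking from each $R_v(\Pi)$ produces $\Pi$.

A \emph{tail} is a sequence $\sigma=(c_1,\dots,c_t)$ of distinct candidates.
A ranking \emph{ends in} $\sigma$ if it puts $c_1$ last, $c_2$ second to last, and so on.
An \emph{$L$-extension} of $\sigma$ is a tail obtained by appending at most $L$ candidates to $\sigma$.
Voter $v$ \emph{excludes} a tail if no ranking in $R_v(\Pi)$ ends in it.
The pair $(\Pi,\sigma)$ is \emph{$(L,k)$-open} if each $L$-extension of $\sigma$ is excluded by at most $k$ voters.

\begin{lemma}
\label{lem:one-round}
Let $g>0$ and $\lambda=\lfloor2B/g\rfloor+1$, and let $L$ be an integer with $1\le L\le g/(6\ln m)$.
Suppose that $\Pi$ has fewer than $r$ rounds and $(\Pi,\sigma)$ is $(\lambda L,k)$-open.
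Then there are a continuation $\Pi'$ of $\Pi$ by one round and a $(\lambda-1)L$-extension $\sigma'$ of $\sigma$ such that $(\Pi',\sigma')$ is $(L,k+2g)$-open.
\end{lemma}

\begin{proof}
For a tail $\omega$, let $M_v(\omega)$ be the set of messages that $v$ sends in the next round under the rankings in $R_v(\Pi)$ that end in $\omega$.
Extending $\omega$ can only shrink this set.
Define
\[
\Phi(\omega)=\sum_{v\in V}\ln\max\{1,|M_v(\omega)|\}\ge0.
\]
Let $b_v$ be the greatest length of the next message of $v$ over all rankings in $R_v(\Pi)$.
One input attains all these lengths together, so $\sum_vb_v\le B$.
There are $2^{b_v+1}-1\le3^{b_v}$ strings of length at most $b_v$, and hence $\Phi(\sigma)\le B\ln3\le2B$.

Starting from $\sigma$, move to an $L$-extension that lowers $\Phi$ by more than $g$, and repeat for as long as one exists.
This stops after at most $\lambda-1$ moves, at a tail $\sigma'$.
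Independently for each voter $v$, choose the next message uniformly from $M_v(\sigma')$.
If that set is empty, use the message of an arbitrary ranking in $R_v(\Pi)$.
The resulting transcript $\Pi'$ occurs on some input.

Fix an $L$-extension $\omega$ of $\sigma'$.
Under $\Pi'$, voter $v$ excludes $\omega$ exactly when the chosen message lies outside $M_v(\omega)$.
As $\omega$ is a $\lambda L$-extension of $\sigma$, at most $k$ voters have $M_v(\omega)=\emptyset$.
Among the others, the expected number who exclude $\omega$ is
\[
\sum_{v:\,M_v(\omega)\ne\emptyset}\left(1-\frac{|M_v(\omega)|}{|M_v(\sigma')|}\right)
\le\sum_{v:\,M_v(\omega)\ne\emptyset}\ln\frac{|M_v(\sigma')|}{|M_v(\omega)|}
\le\Phi(\sigma')-\Phi(\omega)\le g.
\]
By a Chernoff bound, this number exceeds $2g$ with probability at most $e^{-g/3}$.
The tail $\sigma'$ has fewer than $2m^L\le m^{2L}\le e^{g/3}$ such extensions $\omega$.
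So for some choice of the messages, each of them is excluded by at most $k+2g$ voters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $m>n^2$, restrict attention to inputs in which a fixed set of $m-n^2$ candidates is ranked last, in a fixed order, by everyone.
These candidates may be arbitrarily far away, so they are never elected, and we obtain a protocol for $n^2$ candidates with the same guarantees.
This changes neither $s$ nor $q$, because $n^{2/r}\ge n^{1/(r-1)}$.
We may therefore assume that $m\le n^2$, and hence $\ln m\le2\ln s$.

Let $g=n/(2\alpha r)$ and $\lambda=\lfloor2B/g\rfloor+1$.
Suppose for a contradiction that
\begin{equation}
\label{eq:small}
\lambda^r<m\qquad\text{and}\qquad\lambda^{r-1}\le\frac{g}{6\ln m}.
\end{equation}
The empty transcript and the empty tail form a $(\lambda^r,0)$-open pair.
Apply Lemma~\ref{lem:one-round} with $L=\lambda^{r-1},\lambda^{r-2},\dots,1$ in turn.
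We obtain a complete transcript $\Pi$ and a tail $\sigma$ of length at most $\lambda^r-1$ such that $(\Pi,\sigma)$ is $(1,n/\alpha)$-open.

Let $w$ be the winner under $\Pi$.
Let $\omega=\sigma$ if $w$ appears in $\sigma$, and otherwise let $\omega$ be $\sigma$ with $w$ appended.
This tail has length at most $\lambda^r<m$, so some candidate $o$ does not appear in it.
The set $U$ of voters who exclude $\omega$ has size at most $n/\alpha$.
Give each voter outside $U$ a ranking in $R_v(\Pi)$ that ends in $\omega$, and give each voter in $U$ any ranking in $R_v(\Pi)$.
The protocol elects $w$ on this input.

On the real line, put the candidates of $\omega$ at $2$, the voters of $U$ at $1$, and all other candidates and voters at $0$.
This metric is consistent with the input, and
\[
\cost{w}=2n-|U|>n\ge\alpha|U|=\alpha\cost{o}.
\]
(If shared locations are not allowed, add a small constant to all distances between distinct members of $V\cup C$.)
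This contradicts the distortion guarantee, so~\eqref{eq:small} fails.
Therefore,
\[
\lambda\ge\min\left\{m^{1/r},\Bigl(\frac{n}{24\alpha r\ln s}\Bigr)^{1/(r-1)}\right\}\ge\frac{q}{(24\alpha r\ln s)^{1/(r-1)}}.
\]

Finally, Lemma~A.1 of~\cite{CCW26} states that, with at least two candidates, a deterministic protocol of distortion at most $\alpha\ge3$ has $B\ge2n/(\alpha+1)$.
Hence $B\ge g$ and $\lambda\le3B/g$.
Since $(24r)^{1/(r-1)}\le48$ for $r\ge2$,
\[
B\ge\frac{g\lambda}{3}\ge\frac{nq}{288\,\alpha r\,(\alpha\ln s)^{1/(r-1)}}.\qedhere
\]
\end{proof}

\section{Properties of the Scoring Function}
\label{apx:scoring}

\begin{proof}[Proof of Lemma~\ref{lem:scoring}]
Integrating the four nonzero pieces of $u$ gives
\begin{align*}
\int_0^1u(x)\,dx
&=\left(\frac1\kappa-\theta-\theta\ln\frac1{\kappa\theta}\right)+\left(\theta-\frac1{2\kappa}\right)+\frac\theta\kappa\ln2+\left(1-\frac{2-\theta}\kappa\right)\\
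&=\frac{70-66\ln(17/11)+36\ln2}{187}.
\end{align*}
Since $\ln(17/11)<0.4354$ and $\ln2>0.6931$, the numerator exceeds $66.2$.
As $\theta=66/187$, the integral exceeds $\theta+1/1000$.

For the second claim, let $Z$ be the expression to be bounded and let $y=z+z'$.
From $y\le p+p'$ and $y\le2-\kappa(p+p')$, we get $y\le2/(1+\kappa)=2\theta$.
From $y\ge0$ and $p'\le p$, we get $p'\le1/\kappa$.
Regrouping the terms,
\[
Z=u(p')+(z'-z)\bigl(u(p)-u(p')\bigr)+2z\cdot\frac{1-u(p')}2\le u(p')+yA,
\]
where $A=\max\bigl\{u(p)-u(p'),\,\tfrac12(1-u(p'))\bigr\}$.

Suppose first that $p'\le\theta$, so $u(p')=0$.
If $p\le2\theta$, then $A=1/2$ and $Z\le y/2\le\theta$.
If $p>2\theta$, then $A=u(p)$ and $Z\le(2-\kappa p)u(p)\le\theta$, by the last two cases in the definition of $u$.

Suppose now that $\theta<p'\le1/\kappa$, so $1-u(p')=\theta/p'$.
If $p\le1/\kappa$, then $u(p)\le1/2$, which gives $A=\frac12(1-u(p'))$; also $y\le2(1-\kappa p')$.
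If $p>1/\kappa$, then $A\le1-u(p')$ and $y\le1-\kappa p'$.
In both cases,
\[
Z\le u(p')+(1-\kappa p')\bigl(1-u(p')\bigr)=1-\kappa p'\bigl(1-u(p')\bigr)=1-\kappa\theta=\theta.\qedhere
\]
\end{proof}

\end{document}
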